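\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\card}[1]{\left|#1\right|}

\title{Metric entropies of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\begin{abstract}\noindent
We show that the Kolmogorov--Sinai entropies of surjective one-dimensional
cellular automata, for the uniform measure, are exactly the nonnegative
right-computable numbers. Every positive one is reached by a reversible automaton
that is isomorphic to a Bernoulli shift. In particular this entropy can be an
uncomputable number, and no algorithm approximates it from the local rule.
\end{abstract}

\section*{Introduction}

A surjective cellular automaton preserves the uniform measure. Its metric, or
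Kolmogorov--Sinai, entropy is the rate at which finite windows produce new
information when the initial configuration is drawn at random. This invariant
has been studied since the work of Milnor and Sinai \cite{milnor,sinai}. It is
bounded in terms of Lyapunov exponents \cite{shere,tisseur} and can be evaluated
for special families of rules. To our knowledge, it was not known which values it
takes, or even whether it is always a computable number.

Topological entropy is better understood. It cannot be approximated from the
local rule \cite{hkc}, and undecidability persists for reversible rules
\cite{hotanen}, although it is computable for group automata \cite{cdkm}.
After the characterizations of Hochman and Meyerovitch in higher dimension
\cite{hm,hochman}, Guillon and Zinoviadis \cite{gz} realized every nonnegative
right-computable number as the topological entropy of a one-dimensional
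automaton. They asked what becomes of the possible entropies under reversibility
or transitivity.

These realization theorems put the entropy on perfectly organized
configurations, which form a null set. A random configuration contains every
pattern. Broken computations and false reports of halting therefore occur with
positive density, and a measure-preserving rule cannot erase them.

We solve the realization problem for metric entropy, and show that reversibility
and the Bernoulli property, imposed together, exclude no positive value. From
\cite{hm,gz} we keep the idea of storing a number in a density and then turning
that density into entropy. Our automaton is a decorated form of the lattice gas
of Medenjak, Klobas and Prosen \cite{mkp}. Its analysis uses a discrete version
of Burke's output theorem \cite{burke}, and the comparison of past and future
that goes back to Hopf and Kakutani \cite{kakutani}. Computations are delimited
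by left and right marks, as in \cite{ko}, and they report their result by flipping
a bit of unknown value, as in catalytic computation \cite{catalytic}.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:results} states the
results. Section~\ref{s:constr} builds the automaton and computes its entropy.
The appendices contain the underlying rewriting system and three general entropy
computations.

\section{Preliminaries}\label{s:prelim}

\subsection{Cellular automata}

Let $A$ be a finite alphabet, $\sigma$ the shift of $A^\Z$, and $\lambda$ the
uniform Bernoulli measure. A \dfn{cellular automaton} (CA) of \dfn{radius}
$r\ge1$ is a map $F:A^\Z\to A^\Z$ of the form $F(x)_i=f(x_{[i-r,i+r]})$.
It preserves $\lambda$ if and only if it is surjective \cite{hedlund}. It is
\dfn{reversible} if it is bijective.

\subsection{Entropy}

Logarithms are in base $2$, and $H(p)=-p\log p-(1-p)\log(1-p)$. If a probability
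measure $\mu$ is invariant under $F$ and $\sigma$, the entropy seen in a window of
width $k$ is
\[
h_{\mu,k}(F)=\inf_{n\ge1}\frac1n H_\mu\bigl(F^t(x)_{[0,k)},\ 0\le t<n\bigr),
\]
and the Kolmogorov--Sinai entropy is $h_\mu(F)=\sup_kh_{\mu,k}(F)$. The
\dfn{metric entropy} of a surjective CA is $h(F)=h_\lambda(F)$.

A system is \dfn{Bernoulli} if it is measurably isomorphic to a Bernoulli shift.
By Ornstein's theorems, Bernoulli systems of equal entropy are isomorphic
\cite{orn1}, and nontrivial factors of Bernoulli systems are Bernoulli
\cite{orn2}. We identify factors with invariant $\sigma$-algebras. The following
lemma, proved in Appendix~\ref{a:entropy}, will let us add layers one at a time.

\begin{lemma}\label{l:fresh}
Let $(X,\mu,T)$ be an invertible probability-preserving system, $\mathcal Y$ a
Bernoulli factor of finite entropy, $D\in\mathcal Y$, and $\xi$ a measurable map
from $D$ to a finite set $L$. Assume that, given $\mathcal Y$, the variables
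$\xi(T^tx)$, for the times $t\in\Z$ such that $T^tx\in D$, are independent and
uniform. Then the factor generated by $\mathcal Y$ and these variables is
Bernoulli, of entropy $h(\mathcal Y)+\mu(D)\log\card L$.
\end{lemma}

\begin{remark}\label{r:hopf}
Let $\xi^+$ and $\xi^-$ be independent given $Y$. A random variable that agrees
almost surely with a function of $(Y,\xi^+)$, and also with a function of
$(Y,\xi^-)$, is independent of itself given $Y$. Hence it is almost surely a
function of $Y$.
\end{remark}

\subsection{Effectiveness}

A real number is $\Pi_1$, or \dfn{right-computable}, if some computable
nonincreasing sequence of rationals converges to it. It is $\Sigma_1$ if its
opposite is $\Pi_1$. Some $\Pi_1$ numbers are not computable \cite{zw}.

Let $U_e\subset\{0,1\}^\N$ be the set of sequences that have a prefix in the
$e$-th computably enumerable set of words. If $\beta\in[0,1]$ is $\Sigma_1$, then
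the sequences $u$ such that $\sum_iu_i2^{-i-1}<\beta$ form such a set, of uniform
measure $\beta$. An index for it can be computed from an algorithm approximating
$\beta$. We also use Kleene's recursion theorem \cite{rogers}: from a program for a
total computable function $\psi$, one can compute $e$ such that $U_e=U_{\psi(e)}$.

\section{Results}\label{s:results}

Our starting point is the following realization theorem.
\begin{theorem}[\cite{gz}]
Every number in $\R_+\cap\Pi_1$ is the topological entropy of some
one-dimensional CA.
\end{theorem}
The automata built there respond to errors with a spreading state, so they do not
preserve $\lambda$. A converse is stated in \cite{gz}, on the basis of a principle
attributed to Park \cite{park}: one window of bounded width sees all the entropy.
We need this principle only for shift-invariant measures, where it has a short
proof (Appendix~\ref{a:entropy}).

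\begin{proposition}\label{p:upper}
If $F$ has radius $r$ and $\mu$ is invariant under $F$ and $\sigma$, then
$h_\mu(F)=h_{\mu,2r}(F)$. In particular, if the measures of cylinders are
uniformly computable, then $h_\mu(F)$ is $\Pi_1$.
\end{proposition}

Our main result is that this is the only restriction.

\begin{theorem}\label{t:main}
The class of metric entropies of surjective (resp.\ reversible) one-dimensional
CA is $\R_+\cap\Pi_1$.

More precisely, for every $\Pi_1$ number $h>0$ there is a reversible CA $F$ of
radius $1$ such that $(A^\Z,\lambda,F)$ is Bernoulli of entropy $h$. The local
rule can be computed from an algorithm approximating $h$ from above and a positive
rational lower bound on $h$.
\end{theorem}

Since $\lambda$ has full support, these automata are topologically mixing. With
Ornstein's isomorphism theorem, we also learn exactly which Bernoulli shifts have
a model among CA.

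\begin{corollary}
The Bernoulli shift of entropy $h>0$ is isomorphic to some surjective
one-dimensional CA with the uniform measure if and only if $h$ is a $\Pi_1$ number.
\end{corollary}

The analogue of the theorem of Hurd, Kari and \v Culik \cite{hkc} follows as well.

\begin{corollary}
Let $0<a<b$ be rational. No algorithm, given a reversible CA that is Bernoulli of
entropy $a$ or $b$, decides which is the case. Hence metric entropy cannot be
approximated within any additive or multiplicative constant.
\end{corollary}
\begin{proof}
Given a Turing machine, apply Theorem~\ref{t:main} to the sequence whose $n$-th
term is $a$ if the machine halts within $n$ steps, and $b$ otherwise.
\qed\end{proof}

\section{Construction}\label{s:constr}

The automaton transports passive tokens. Some of them are carried to the right
forever. All the others are mixed together, and drift to the left with the
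opposite total current. Up to a small computable term, the entropy is
proportional to the density of tokens of the first sort. That density is
controlled by an unbounded computation.

Until the proof of Theorem~\ref{t:main} we fix an index $e$, we assume that $U=U_e$
has measure $\beta<1$, and we put $\alpha=(1-\beta)/4$.

\subsection{Encoding a number as a density}

Let $C$ be a finite set of \dfn{letters} and $I$ a set of involutions of $C^2$. A
\dfn{move} replaces a pair $c_ic_{i+1}$ of a word $c\in C^\Z$ by $g(c_ic_{i+1})$,
for some $g\in I$. The next lemma, proved in Appendix~\ref{a:algo}, is the only
part of the construction in which a computation takes place.

\begin{lemma}\label{l:rewrite}
From $e$ one can compute a set $C$, a set $I$ containing the identity, and a
subset of $C$ whose elements are called \dfn{open}, with the following
properties. There is a shift-invariant set $\Omega\subset C^\Z$ of full uniform
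measure, and in each word of $\Omega$ a set of \dfn{protected} positions,
depending measurably and equivariantly on the word, such that:
\begin{enumerate}
\item\label{i:dens} Position $0$ is protected with probability $\alpha$, and a
protected position does not hold an open letter.
\item\label{i:inv} Two words of $\Omega$ that differ by moves on disjoint pairs,
possibly infinitely many, have the same protected positions.
\item\label{i:reach} If position $0$ is not protected in $c\in\Omega$, then some
finite sequence of moves puts an open letter there.
\item\label{i:perm} Some nonempty set of open letters is \dfn{permanent}: a
position holding one of them still does after any move.
\end{enumerate}
\end{lemma}

\subsection{The automaton}

Let $\Theta$ be a nonempty finite set with a map $s:\Theta\to\{0,1\}$, the
\dfn{selector}, that takes both values equally often. Let $K$ be a set of
cardinality $2\card I\card C$, and $B$ a nonempty finite set. Each \dfn{site} of
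$\Z$ holds a \dfn{bit}, a \dfn{token} with a value in $B$, and a particle of one of
three \dfn{kinds}:
\begin{itemize}
\item a \dfn{runner} $(g,c)\in I\times C$;
\item an \dfn{idler} $(\theta,c)\in\Theta\times C$;
\item a \dfn{courier} $\kappa\in K$.
\end{itemize}
We call $g$, $\theta$ and $\kappa$ the \dfn{tags}. Let $P$ be the set of site
states with a runner or an idler, and $P'$ the set of those with a courier or an
idler. The \dfn{gate} $\Gamma:P\times P'\to P'\times P$ acts on two adjacent sites
as follows.
\begin{description}
\item[(G1)] Two idlers: nothing changes.
\item[(G2)] A runner $(g,c)$ followed by an idler $(\theta,c')$: they become the
idler $(\theta,d)$ followed by the runner $(g,d')$. Here $dd'=g(cc')$ if
$s(\theta)=1$, and $dd'=cc'$ otherwise. Bits and tokens stay at their sites.
\item[(G3)] A runner or an idler, followed by a courier: the sites exchange their
whole contents, with one exception. If the letter is open and the two bits are
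equal, then the tokens stay at their sites.
\end{description}
Each case is a bijection onto its image, and the three images partition
$P'\times P$. So $\Gamma$ is a bijection. Let $A=P\times P'$, cell $k$ being made
of the sites $2k$ and $2k+1$. The automaton $F$ applies $\Gamma$ to all pairs
$(2k,2k+1)$, and then to all pairs $(2k+1,2k+2)$. It is a reversible CA of radius
$1$, and each of its two \dfn{steps} maps the uniform measure to the uniform
measure. One application of $F$ is a \dfn{period}. The bond between sites $0$ and
$1$ is the \dfn{section}; it has one gate per period.

At every gate, the left input has the same kind as the right output, and the right
input has the same kind as the left output. Kinds are therefore constant along the
diagonals of the space-time diagram. Under $\lambda$ these diagonals are
independent. A right-going one carries a runner with probability $p$, and a
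left-going one carries a courier with probability $q$, where
\[
p=\frac{\card I}{\card I+\card\Theta}\quad<\quad
q=\frac{2\card I}{2\card I+\card\Theta}.
\]
Given the kinds, all other components of the initial configuration are
independent and uniform. From now on, null sets are ignored.

We follow each particle by its tag, and we regard letters and tokens as separate
objects. Runners and couriers travel along diagonals. Idlers never cross each
other. Letters never cross each other either: a letter changes site only when it
crosses a courier, and changes value only at gates (G2). So the letters form a
word of $C^\Z$, and each step applies moves to disjoint pairs of this word. We
number the letters so that letter $0$ is initially at site $0$.

A runner crosses consecutive idlers, infinitely many in both directions of time.
Hence every runner crosses every idler exactly once. Likewise, every courier
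crosses every letter exactly once. Letters and couriers are called
\dfn{carriers}. Each carrier keeps the same bit forever. It keeps its token too,
except that two crossing carriers swap tokens when the letter is open and their
bits are equal.

\subsection{The entropy of the environment}

The \dfn{environment} is the factor obtained by forgetting the values of the
tokens. We first show that its entropy does not depend on $\beta$.

Consider a family of objects, at most one per site, whose trajectories are defined
in a way that commutes with $F$. Its \dfn{current} is the expected number of
left-to-right crossings of the section in one period, minus the expected number of
right-to-left crossings. The family is \dfn{transient} if all its members are to
the left of the section in the remote past and to its right in the remote future,
or if all of them do the opposite. The next lemma is proved in
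Appendix~\ref{a:entropy}.

\begin{lemma}\label{l:cargo}
Let $\mathcal Y$ be a Bernoulli factor of $F$ that determines the trajectories of
a transient family of current $j$. Assume that each object bears a constant label
in a finite set $L$, and that these labels are independent and uniform given
$\mathcal Y$. Then $\mathcal Y$ and the labels generate a Bernoulli factor of
entropy $h(\mathcal Y)+\card j\log\card L$.
\end{lemma}

This does not apply to letters, whose values change. To handle them, we read a
configuration from left to right, skipping the couriers, as a path in $\Z^2$. An
idler is a step $(1,0)$, a runner is a step $(0,-1)$, and each edge is labelled by
the letter of its particle. Paths made of these two steps are called
\dfn{staircases}. The initial staircase is placed with the section at the origin.

A gate (G2) replaces the west and south sides of a unit square by its north and
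east sides. Other gates do not change the staircase. Columns of squares correspond
to idlers and rows of squares to runners, so each square is traversed exactly once.
Every edge of $\Z^2$ thus receives a label. In each square, the north and east
labels are the image of the west and south labels by a bijection of $C^2$ that is
determined by the tags.

\begin{lemma}\label{l:stair}
Given the kinds, tags and bits, the labels of any staircase are independent and
uniform. If a bi-infinite staircase has infinitely many steps of each type in both
directions, then its labels determine all the others.
\end{lemma}
\begin{proof}
Two finite staircases with the same endpoints are related by finitely many flips
across squares, so their labellings are in bijection. Let $\gamma$ be a
bi-infinite staircase as in the statement. Every finite staircase, in particular
every edge, extends to a staircase with both endpoints on $\gamma$. This gives the
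second claim. Taking for $\gamma$ the initial staircase, whose labels are
independent and uniform, gives the first.
\qed\end{proof}

\begin{lemma}\label{l:env}
The environment is Bernoulli, of entropy
\[
\eta=H(p)+H(q)+p\log\card I+(q-p)\log\card\Theta+q\log\card K+2q+q\log\card C .
\]
\end{lemma}
\begin{proof}
Every diagonal meets the section at exactly one gate. So the kinds form an i.i.d.\
process in time, of entropy $H(p)+H(q)$.

Let $(X_t,Y_t)$ be the vertex of the staircase that corresponds to the section
after $t$ periods. Its increments are i.i.d., and depend as follows on the kinds
entering the gate of the section:
\[
\begin{array}{ll@{\qquad}ll}
\text{runner, idler:}&(1,1);&\text{runner, courier:}&(0,1);\\
\text{idler, courier:}&(-1,0);&\text{idler, idler:}&(0,0).
\end{array}
\]
Their mean is $(p-q,p)$. Now $-X_t$ is the net number of idlers that have crossed
the section, and idlers keep their order. They are therefore transient, with
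current $q-p$. In the same way letters are transient with current $q$. Runners and
couriers are transient with currents $p$ and $-q$. Applying Lemma~\ref{l:cargo} to
the three families of tags, and then to the bits of letters and of couriers, we
obtain a Bernoulli factor $\mathcal Y$ of entropy $\eta-q\log\card C$.

It remains to add the letters. Put $X^*_t=\min_{t'\le t}X_{t'}$, which is finite
because $p<q$. In each period, the point $(X^*_t,Y_t)$ stays still or moves by
$(-1,0)$ or $(0,1)$. It thus runs backwards along a bi-infinite staircase, with
infinitely many steps of each type in both directions. Its increments are
stationary and $X^*_t/t\to p-q$, so it moves with probability $(q-p)+p=q$. When it
moves, record the label of the edge that it traverses. This definition does not
depend on the origin of time. By Lemma~\ref{l:stair}, the recorded labels are
independent and uniform given $\mathcal Y$, and together with $\mathcal Y$ they
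generate the environment. Lemma~\ref{l:fresh} adds the term $q\log\card C$.
\qed\end{proof}

\subsection{Recovering the density}

A letter is \dfn{captive} if it is never open when it crosses a courier, in the
past or in the future. We now show that the deterministic dynamics explores
enough moves to distinguish protected positions from all others.

\begin{lemma}\label{l:captive}
Given the kinds, letter $0$ is captive with probability $\alpha$.
\end{lemma}
\begin{proof}
At every time, the word of letters is uniform given the kinds, and so lies in
$\Omega$. By Points~\ref{i:dens} and~\ref{i:inv} of Lemma~\ref{l:rewrite}, if
position $0$ is protected at time $0$, then letter $0$ is never open. The
probability is therefore at least $\alpha$.

For the other inequality we read the labels along horizontal lines. Let $c^j_i$ be
the label of the edge from $(i+j-1,j)$ to $(i+j,j)$. It is the value of letter $i$
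during the time that this letter spends on that edge; we say that the letter is
then at \dfn{height} $j$. Let $g_j$ be the tag of the runner of row
$\R\times[j-1,j]$, and $s_x$ the selector of the idler of column
$[x-1,x]\times\R$. The word $c^j$ is obtained from $c^{j-1}$ by applying $g_j$,
from left to right, to all pairs $(i,i+1)$ such that $s_{i+j}=1$. We write this as
\[
(c^j,\sigma^js)=T_{g_j}(c^{j-1},\sigma^{j-1}s).
\]
For almost every $s$, such a sweep acts by permutations on disjoint finite
intervals. So each $T_g$ is invertible and preserves the uniform measure on pairs
$(c,s)$. By Lemma~\ref{l:stair}, the triple $(c^0,s,(g_j)_{j\in\Z})$ is uniform
and independent of the kinds. It now suffices to prove that letter $0$ is almost
surely not captive when position $0$ is unprotected in $c^0$.

\smallskip\noindent\emph{The letter is open at infinitely many heights.}
Let $E$ be the event that $c^j_0$ is open for no $j\in\Z$. Apply Poincar\'e's
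recurrence theorem to the skew product of the maps $T_g$ over the shift of
$(g_j)$. It shows that, outside $E$, the letter $c^j_0$ is open for infinitely many
positive $j$ and infinitely many negative $j$. So $E$ is determined by
$(c^0,s,(g_j)_{j\ge1})$, and also by $(c^0,s,(g_j)_{j\le0})$. By
Remark~\ref{r:hopf}, $E$ is of the form $\{(c^0,s)\in E_0\}$. As $E$ is invariant,
$E_0$ is invariant under every $T_g$, up to null sets. Thus, for almost every
$(c,s)\in E_0$, no finite composition of the maps $T_g$ makes position $0$ open.

Suppose now that position $0$ is unprotected in $c$. By Point~\ref{i:reach}, a
finite sequence of moves, all inside some window $[-n,n]$, makes it open. For
almost every $s$, the maps $T_g$ can perform these moves one by one. Indeed, to
apply $g$ to the pair $(i,i+1)$, iterate $T_{\mathrm{id}}$ until the next shift of
$s$ has exactly one $1$ in $[-n-1,n]$, at position $i$; then apply $T_g$. Inside
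the window, this has exactly the desired effect. Hence $(c,s)\notin E_0$, and the
set $S$ of heights $j\ge1$ at which letter $0$ is open is infinite.

\smallskip\noindent\emph{It crosses a courier at one of these heights.}
Since $S$ is independent of the kinds, we may regard it as a fixed infinite set.
The trajectory of letter $0$ is determined by the kinds of the diagonals it meets.
At each gate, the diagonal along which it did not arrive is one it has never met.
When it reaches height $j$, it has just become the left output of a gate (G2). With
conditional probability $1-p$, the next particle it meets is an idler. It is then
the left input of the following gate, where it meets a courier with conditional
probability $q$. So the probability that it crosses no courier at the first $n$
heights of $S$ is at most $(1-(1-p)q)^n$, which tends to $0$.
\qed\end{proof}

\subsection{Turning the density into entropy}

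The token of a captive letter never leaves it; we call this token captive too. All
other tokens are \dfn{free}. Both families, with their trajectories, are
determined by the environment.

\begin{lemma}\label{l:tokens}
Captive tokens are transient with current $\alpha q$. Free tokens are transient
with current $-\alpha q$.
\end{lemma}
\begin{proof}
Captive tokens are transient because letters are. One of them crosses the section
at the first step exactly when site $1$ holds a courier and letter $0$ is captive.
By Lemma~\ref{l:captive} this has probability $\alpha q$. Every gate either
exchanges its two tokens or leaves both in place, so the total current of tokens is
zero. The current of free tokens is thus $-\alpha q$. The main point is that they
all have the same velocity.

On $A^\Z\times\{0,1\}$, consider the map that follows the token of site $0$ or $1$
for one period, and then shifts its cell back to the origin. This map is bijective
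and is piecewise of the form $\sigma^kF$, so it preserves the product of $\lambda$
and counting measure. By Birkhoff's theorem every token has an asymptotic velocity,
and it is the same in the future as in the past.

Let $\mathcal E$ be generated by the kinds, tags and letters. It determines the
trajectories of the carriers, and the crossings at which the letter is open. Given
$\mathcal E$, the bits of the carriers are independent and uniform. Number the
couriers from left to right, and write $(i,j)$ for the crossing of letter $i$ with
courier $j$. If a token leaves $(i,j)$ on the letter, its next crossing is
$(i,j+1)$. If it leaves on the courier, its next crossing is $(i-1,j)$.

Now fix a site and a time, and follow the token found there, first into the future
and then into the past. By the monotonicity just described, each crossing involves
one carrier that has not been examined yet. So, given $\mathcal E$, the successive
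answers to the question ``are the two bits equal?'' are independent fair coins,
future and past together. The future trajectory is a function of $\mathcal E$ and
the future coins, and the past trajectory is a function of $\mathcal E$ and the
past coins. By Remark~\ref{r:hopf}, the velocity of the token found at a given site
and time is determined by $\mathcal E$.

At any given crossing, both answers have conditional probability $1/2$. This
velocity is therefore constant along each carrier, and two carriers have the same
value whenever they cross while the letter is open. A permanent letter exists, and
it crosses every courier. So all couriers have the same value $w$. As $w$ is
invariant under $\sigma$, it is almost surely constant. A letter that is not
captive has the value of some courier, so every free token has velocity $w$.

Finally, consider the expected total displacement, over one period, of the free
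tokens of cell $0$. By Birkhoff's theorem it is $w$ times their expected number. By
shift invariance it is also the sum of their currents through the bonds $(0,1)$ and
$(1,2)$. These two currents are equal, since the expected number of free tokens at
site $1$ is the same after a period. Hence $w$ has the sign of $-\alpha q<0$, and
free tokens are transient.
\qed\end{proof}

\begin{proposition}\label{p:formula}
The system $(A^\Z,\lambda,F)$ is Bernoulli, and
\[
h(F)=\eta+\frac q2(1-\beta)\log\card B .
\]
\end{proposition}
\begin{proof}
Given the environment, the values of the tokens are independent and uniform.
Starting from Lemma~\ref{l:env}, apply Lemma~\ref{l:cargo} to each of the two
families of Lemma~\ref{l:tokens}. Each of them adds $\alpha q\log\card B$.
\qed\end{proof}

The sizes of $C$ and $I$, hence $\eta$, depend on the program $e$, while the value
of $\beta$ that we need depends on $\eta$. The recursion theorem removes this
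circularity.

\begin{proof}[of Theorem~\ref{t:main}]
One inclusion is Proposition~\ref{p:upper}, and the identity has entropy $0$. Let
$h>0$ be the limit of a computable nonincreasing sequence $(h_n)$ of rationals, and
let $a$ be a rational with $0<a\le h$.

For an arbitrary index $e$, compute $C$ and $I$ by Lemma~\ref{l:rewrite}. The
formula for $\eta$ defines a real number that is computable from $\card C$,
$\card I$ and $\card\Theta$. It tends to $0$ as $\card\Theta\to\infty$, because $p$
and $q$ are $O(1/\card\Theta)$. So we can effectively find an even $\card\Theta$
such that $\eta<a$, and then $\card B$ such that $\frac q2\log\card B>h_0$. The
number
\[
\beta_e=1-\frac{2(h-\eta)}{q\log\card B}
\]
lies in $(0,1)$, and it is $\Sigma_1$ uniformly in $e$. We can thus compute an
index $\psi(e)$ such that $U_{\psi(e)}$ has measure $\beta_e$.

Take $e$ with $U_e=U_{\psi(e)}$, and build $F$ from $e$ and the corresponding sets
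$\Theta$ and $B$. Then $\beta=\beta_e<1$, and Proposition~\ref{p:formula} shows that
$F$ is Bernoulli of entropy $h$. All these choices are effective in $(h_n)$ and $a$.
\qed\end{proof}

\section*{Conclusion}

Right-computability is the only constraint on the metric entropy of a
one-dimensional CA, even for reversible rules with the Bernoulli property. A random
initial configuration is thus no obstacle to unbounded computation. Faulty
computations need not be detected, provided that they can be dismantled and that
their net effect is to change a bit which was uniform anyway.

Several questions remain. Our alphabet depends on the number to be realized, and we
do not know whether two states suffice. One could also try to describe all the
functions that occur as Milnor's directional entropy \cite{milnor} for the uniform
measure. In higher dimension, where the analogous problem is discussed in
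\cite{meyerovitch}, the proof of Proposition~\ref{p:upper} breaks down and the class
of values may be larger. Finally, our method controls one measure only, so it does
not settle the question of \cite{gz} about the topological entropy of transitive
automata.

\appendix

\section{The rewriting system}\label{a:algo}

This appendix proves Lemma~\ref{l:rewrite}. The construction of $C$ and $I$ makes
sense for every index $e$, whatever the measure of $U=U_e$.

\subsection{Letters and blocks}

A letter is a tuple $(u,o,f,z)$. The first three components are bits: $u$ is the
\dfn{input}, $o$ marks permanent letters, and $f$ is the \dfn{flag}. The component
$z$ is one of the following:
\begin{itemize}
\item the \dfn{blank};
\item a \dfn{left mark} $\mathtt L$ or a \dfn{right mark} $\mathtt R$, together
with a work symbol;
\item a \dfn{head} $\mathtt H$, together with a state and a work symbol.
\end{itemize}
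A letter is open if $o=1$, or if it is blank and $f=1$. Moves will never modify $u$
or $o$, so the letters with $o=1$ satisfy Point~\ref{i:perm}.

Let $\Omega$ be the set of words with blanks arbitrarily far on both sides. In such
a word, a \dfn{block} is a maximal interval of the form
$\mathtt L^*\mathtt H\mathtt R^*$. Blocks are finite and pairwise disjoint, and each
head lies in exactly one. Marks that belong to no block are \dfn{loose}.

\subsection{The machine}

States are of three sorts: \dfn{leftward}, \dfn{rightward} and \dfn{closing}. Some
of them are \dfn{accepting}. A head makes the following \dfn{transitions}.
\begin{itemize}
\item A leftward head whose left neighbour is an $\mathtt L$ moves onto it, remains
leftward, and leaves an $\mathtt R$ behind. Any other leftward head stays in place
and becomes rightward.
\item A rightward head whose right neighbour is an $\mathtt R$ moves onto it, remains
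rightward, and leaves an $\mathtt L$ behind. Any other rightward head stays in place
and becomes closing.
\item A closing head makes its position blank. If its left neighbour is an
$\mathtt L$, it moves onto it and becomes leftward. Otherwise it vanishes, and the
flag of its position is flipped if its state was accepting.
\end{itemize}
The new state and the work symbol written depend only on the case that applies, on
the current state, and on the input bit and work symbol under the head.

Whatever the state and the work symbols, a block shrinks at each round trip of its
head, and keeps its first position. It eventually vanishes there. Whether it then
flips the flag depends only on its input bits and its $z$-components. Put
$\varphi_i=1$ if $i$ is the first position of a block that ends by flipping the flag,
and $\varphi_i=0$ otherwise.

We now choose the program. Let $\mathcal M$ be a Turing machine whose one-sided tape
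has a read-only track, and which halts if and only if that track holds an element of
$U$. From a distinguished leftward state $r_0$, the first pass of the head erases the
work symbols, and sets up the initial configuration of $\mathcal M$ at the first
position of the block. Each later round trip simulates one step of $\mathcal M$ on
the input bits. The simulation is abandoned if $\mathcal M$ needs a position that is
not, or no longer, in the block. States are accepting from the moment $\mathcal M$
halts, and not before.

Write $u_{\ge i}=(u_{i+k})_{k\in\N}$. For a block on $[i,i+n)$ whose head is in state
$r_0$ at the last position, we obtain:
\begin{itemize}
\item if $u_{\ge i}\notin U$, then $\varphi_i=0$;
\item if $u_{\ge i}\in U$ and $n$ is large enough, then $\varphi_i=1$.
\end{itemize}

\subsection{Moves}

Consider the following changes of a pair of adjacent letters.
\begin{description}
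\item[(M1)] A transition. It reads and writes only the position of the head and that
of one neighbour.
\item[(M2)] Any change of the $z$-components such that, both before and after, the
first is a blank or an $\mathtt L$, and the second is a blank or an $\mathtt R$.
\item[(M3)] An $\mathtt L$ followed by a blank becomes a head in state $r_0$, with the
same work symbol.
\end{description}
Each instance of these changes relates two elements of $C^2$. Let $I$ consist of the
identity and of the corresponding transpositions. The moves are then (M1)--(M3) and
their inverses. We declare position $i$ protected when
\[
o_i=0,\qquad u_{\ge i}\notin U,\qquad f_i=\varphi_i .
\]

\begin{proof}[of Lemma~\ref{l:rewrite}]
Point~\ref{i:perm} was noted above.

\smallskip\noindent\emph{Point~\ref{i:dens}.}
The value $\varphi_0$ depends only on the components $u$ and $z$, which are
independent of $o_0$ and $f_0$. So position $0$ is protected with probability
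$\frac12\cdot(1-\beta)\cdot\frac12=\alpha$. If a protected position is blank, then
$f_i=\varphi_i=0$. So it is not open.

\smallskip\noindent\emph{Point~\ref{i:inv}.}
We check that each of (M1)--(M3) preserves $f_i\oplus\varphi_i$ whenever
$u_{\ge i}\notin U$. The same is then true of their inverses.

A transition modifies only positions of its own block. It never turns the first of
them into an $\mathtt R$, or the last into an $\mathtt L$. So all other blocks are
unchanged. Its own block either advances in its run, which changes no $f_i$ or
$\varphi_i$, or vanishes. In the latter case, at its first position, $f_i$ becomes
$f_i\oplus\varphi_i$ and $\varphi_i$ becomes $0$.

In (M2), each of the two positions is blank or loose, both before and after. The
first is never an $\mathtt R$ and the second is never an $\mathtt L$, so no
neighbouring block is affected. Blocks and flags are thus unchanged.

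In (M3), a loose run of marks $\mathtt L$ becomes a block whose head is in state
$r_0$ at its last position. Other blocks are unchanged. If $i$ is the first position
of the new block and $u_{\ge i}\notin U$, then $\varphi_i=0$ before and after.

A single move therefore preserves the protected positions. Now let $c'\in\Omega$
differ from $c\in\Omega$ by moves on disjoint pairs, and apply these moves one at a
time. The intermediate words lie in $\Omega$ and converge to $c'$. The value
$\varphi_i$ depends only on the letters up to the nearest blank on each side of $i$.
So $f_i\oplus\varphi_i$ is eventually equal to its value in $c'$, and the claim
follows.

\smallskip\noindent\emph{Point~\ref{i:reach}.}
Any interval delimited by two blanks can be made entirely blank. First run its blocks
until they vanish. No head remains in the interval. So the last $\mathtt L$ of any run
is followed by a blank or an $\mathtt R$, and the first $\mathtt R$ of any run is
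preceded by a blank or an $\mathtt L$. All marks can therefore be erased by (M2).

Let position $0$ be unprotected. If $o_0=1$, it is already open. If
$u_{\ge0}\notin U$ and $f_0\oplus\varphi_0=1$, make it blank. Then $\varphi_0=0$, so
$f_0=1$ by the invariance proved above, and the letter is open.

In the remaining case $u_{\ge0}\in U$. Take $n$ large enough for the simulation to
succeed, and make $[-1,n]$ blank. If $f_0=1$, we are done. Otherwise write
$\mathtt L$ at positions $0,1,\ldots,n-1$, in this order, by (M2). Apply (M3) at
position $n-1$, and run the resulting block. It vanishes at position $0$ and flips
$f_0$ to $1$, so the letter there is open.
\qed\end{proof}

\section{Entropy computations}\label{a:entropy}

\begin{proof}[of Lemma~\ref{l:fresh}]
Extend $\xi$ by a dummy symbol outside $D$, and put $\xi_t=\xi\circ T^t$. By the
Abramov--Rokhlin formula (see \cite{glasner}), the new factor has entropy
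\[
h(\mathcal Y)+H\bigl(\xi_0\bigm|\mathcal Y,(\xi_t)_{t<0}\bigr)
=h(\mathcal Y)+\mu(D)\log\card L .
\]
It is also a factor of the product of $\mathcal Y$ with the uniform Bernoulli shift on
$L^\Z$: keep the $t$-th letter when $T^tx\in D$, and replace it by the dummy symbol
otherwise. This product is Bernoulli, so the claim follows from \cite{orn2}.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{l:cargo}]
By symmetry, assume that the objects go from left to right. Each of them crosses the
section finitely many times, once more rightwards than leftwards. Let $D$ be the event
that some object makes its first crossing during period $0$. There is at most one such
object; let $\xi$ be its label. Each object is recorded in this way exactly once. So
the variables $\xi\circ F^t$ are independent and uniform given $\mathcal Y$, and
together with $\mathcal Y$ they determine all the labels. By Lemma~\ref{l:fresh}, it
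suffices to show that $\lambda(D)=j$.

Let $N^+(t,t')$ and $N^-(t,t')$ be the numbers of rightward and leftward crossings
made during period $t'$ by the object, if there is one, whose first crossing is in
period $t$. By stationarity,
\[
\E\sum_{t'}N^\pm(0,t')=\E\sum_tN^\pm(t,0)\le1 .
\]
Subtracting these two identities gives $\lambda(D)=j$.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{p:upper}]
In the natural extension, the space-time diagram $(x^t_i)_{i,t\in\Z}$ is stationary in
both coordinates. For an interval $V$, let $\mathcal P_V$ be generated by the $x^t_i$
with $i\in V$ and $t<0$. Then
\[
h_{\mu,k}(F)=H\bigl(x^0_{[0,k)}\bigm|\mathcal P_{[0,k)}\bigr),
\]
which is nondecreasing in $k$. Put
\[
h^-=H\bigl(x^0_{[0,r)}\bigm|\mathcal P_{[0,\infty)}\bigr),\qquad
h^+=H\bigl(x^0_{[-r,0)}\bigm|\mathcal P_{(-\infty,0)}\bigr).
\]
For $k\ge2r$, the word $x^0_{[r,k-r)}$ is determined by $\mathcal P_{[0,k)}$. Using
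shift invariance,
\[
h_{\mu,k}(F)\le H\bigl(x^0_{[0,r)}\bigm|\mathcal P_{[0,k)}\bigr)
+H\bigl(x^0_{[-r,0)}\bigm|\mathcal P_{[-k,0)}\bigr).
\]
The right-hand side tends to $h^-+h^+$, so $h_\mu(F)\le h^-+h^+$. On the other hand,
\[
h_{\mu,2r}(F)=H\bigl(x^0_{[r,2r)}\bigm|\mathcal P_{[0,2r)}\bigr)
+H\bigl(x^0_{[0,r)}\bigm|x^0_{[r,2r)},\mathcal P_{[0,2r)}\bigr).
\]
The first term is at least $h^+$, by shift invariance. The second is at least $h^-$,
because $x^0_{[r,2r)}$ is determined by $x^{-1}_{[0,3r)}$, hence by
$\mathcal P_{[0,\infty)}$. Therefore $h_{\mu,2r}(F)=h_\mu(F)$.

If the measures of cylinders are uniformly computable, then $h_{\mu,2r}(F)$ is by
definition the infimum of a computable sequence of reals. It is thus a $\Pi_1$ number.
\qed\end{proof}

\end{document}
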